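# Elliptic Gasper–Rahman functions: biorthogonality, bispectrality and duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the multivariable $q$-Racah polynomials of Gasper and Rahman from the ${}_4\phi_3$ level to the elliptic ${}_{12}V_{11}$ level. For every binary tree with $s$ nodes we construct a complete biorthogonal system of elliptic functions on a discrete $s$-simplex. It has $s+1$ more parameters than the Gasper–Rahman system, and its weight and norms are explicit products. All these systems are bispectral, and the one extending the first Gasper–Rahman system is self-dual. The Gasper–Rahman theorem is a limit case.

## 1. Known results and what is new

Extending Tratnik [16], Gasper and Rahman [4] constructed two systems of orthogonal polynomials on
$$\mathcal X=\{x\in\mathbb Z^s:\ 0\le x_1\le\dots\le x_s\le N\}.$$
These are nested products of ${}_4\phi_3$ series, with $s+2$ parameters besides $q$ and $N$. The strongest later results I know are the following.

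* Geronimo and Iliev [5] (for $q=1$) and Iliev [7] proved duality and bispectrality.
* Scarabotti [14] extended the polynomials using binary trees.
* Groenevelt and Wagenaar [6] found nested biorthogonal *rational* functions satisfying generalized eigenvalue problems. Their factors are still ${}_4\phi_3$ series.
* Other bivariate families of $q$-Racah type appear in [1, 2].

In one variable two higher levels are known: Wilson's ${}_{10}\phi_9$ functions [17] and the elliptic functions of Spiridonov and Zhedanov [15]. The multivariable elliptic systems of Rains [9] and Rosengren [12] are of a different kind, attached to the root systems $BC_n$ and $A_n$.

This paper takes the Gasper–Rahman theorem to the elliptic level, in any number of variables and for every tree, and does the same for Iliev's bispectrality. It also extends Iliev's duality. To my knowledge the results are new for every $s\ge2$, even at the ${}_{10}\phi_9$ level. I do not claim that they contain the families of [1, 2, 6, 9, 12].

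Nested summation comes from [4, 16], the use of trees from [14], and the shape of the duality from [5, 7]. The operator in Lemma 3 is the one-variable case of an operator of Rains [8, 9]. The only hypergeometric results quoted without proof are the one-variable facts (F1) and (F2) in Section 3.

## 2. The theorem

### Notation

Fix $p$ with $|p|<1$, where $p=0$ is allowed, and fix a value of $\log q$. Put
$$[u]=q^{-u/2}\prod_{j\ge0}(1-p^jq^u)(1-p^{j+1}q^{-u}).$$
This function is odd. Its zeros form a group $\Lambda$, and we assume $\Lambda\cap\mathbb Z=\{0\}$. Write $[u]_n=[u][u+1]\cdots[u+n-1]$ and $[u]_{-n}=1/[u-n]_n$. Commas and $\pm$ signs inside a bracket denote products. We use $[u]_n=(-1)^n[1-n-u]_n$ and Weierstrass' identity
$$[\mu\pm\xi][u\pm v]=[\mu\pm u][\xi\pm v]-[\mu\pm v][\xi\pm u].\tag{1}$$
Put $U_m(c;z)=[\tfrac12+c\pm z]_m$.

Given $\alpha,\beta,t,w,y$, set
$$(a,b,c,d)=(\alpha+w,\ \alpha-w,\ \beta+y,\ \beta-y),\quad e=\tfrac12+t-\alpha-\beta,\quad f=\tfrac12-t-\alpha-\beta,$$
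so that $a+b+c+d+e+f=1$. The Spiridonov–Zhedanov function $r_n=r_n(\alpha,\beta,t;w,z,y)$ is
$$\begin{aligned}r_n={}&\frac{[a+b,a+c,a+d,-a-f]_n}{[a+1-e]_n}\sum_{h=0}^n\frac{[a-e+2h]}{[a-e]}\\&\times\frac{[a-e,\ a\pm z,\ 1-b-e,\ 1-c-e,\ 1-d-e,\ n-e-f,\ -n]_h}{[1,\ 1-e\pm z,\ a+b,\ a+c,\ a+d,\ a+f+1-n,\ a+n+1-e]_h}.\end{aligned}\tag{2}$$
The denominators $[a+b,a+c,a+d]_h$ are understood to be cancelled against the prefactor.

### Trees

Split the interval $(0,s+1)$ at an interior integer, and keep splitting until all pieces have length one. This gives a binary tree $T$ with nodes $1,\dots,s$. Node $k$ splits an interval $(k^-,k^+)$, written $(i,j)$ when $k$ is understood. The *left comb* has $(k^-,k^+)=(0,k+1)$. The *right comb* has $(k^-,k^+)=(k-1,s+1)$.

The parameters are $\lambda_0,\dots,\lambda_{s+1}$ and $t=(t_1,\dots,t_s)$. We assume they are *generic*: for each $k$, no nontrivial integer combination of $\lambda_0,\dots,\lambda_{s+1},t_k$ lies in $\Lambda+\mathbb Q$. Relations between different $t_k$ are allowed.

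For $n\in\mathbb Z_{\ge0}^s$ put $|n|=\sum n_k$ and
$$l_k=\sum_{i<h<k}n_h,\qquad m_k=\sum_{k<h<j}n_h,\qquad N_k=l_k+m_k+n_k,$$
$$\alpha_k^\circ=\lambda_k-\lambda_i,\qquad\beta_k^\circ=\lambda_j-\lambda_k,\qquad\gamma_k^\circ=\lambda_j-\lambda_i,$$
$$\alpha_k=\alpha_k^\circ+l_k,\qquad\beta_k=\beta_k^\circ+m_k,\qquad\gamma_k=\gamma_k^\circ+N_k.$$
Let $x_0=0$, $x_{s+1}=N$ and $z_h=\lambda_h+x_h$. Define
$$R_n(x;t)=\prod_{k=1}^s r_{n_k}(\alpha_k,\beta_k,t_k;z_i,z_k,z_j)\,J_k,\qquad J_k=\frac{U_{m_k}(\beta_k^\circ-t_k;z_i)\,U_{l_k}(\alpha_k^\circ-t_k;z_j)}{U_{l_k+m_k}(\gamma_k^\circ-t_k;z_k)}.\tag{3}$$
With $V_h(c)=[\lambda_h+\frac12+c]_{x_h}/[\lambda_h+\frac12-c]_{x_h}$, the weight is
$$\begin{aligned}W(x)={}&\prod_{h=0}^s\frac{[2\lambda_{h+1}-2\lambda_h]_{x_{h+1}-x_h}\,[2\lambda_{h+1}]_{x_{h+1}+x_h}}{[1]_{x_{h+1}-x_h}\,[2\lambda_h+1]_{x_{h+1}+x_h}}\\&\times\prod_{k=1}^s\frac{[2z_k]}{[2\lambda_k]}\prod_{\epsilon=\pm1}\frac{V_i(\beta_k^\circ+\epsilon t_k)\,V_j(\alpha_k^\circ+\epsilon t_k)}{V_k(\gamma_k^\circ+\epsilon t_k)}.\end{aligned}\tag{4}$$
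Let $\mathcal N=\{n:|n|\le N\}$. For an integer $n\ge0$ let
$$\Delta_n(\alpha,\beta)=[1,\,2\alpha,\,2\beta,\,2\alpha+2\beta+n-1]_n.$$

A *pencil* is an operator-valued function $\mathcal L(\xi)=[\xi\pm u]\mathcal L'+[\xi\pm v]\mathcal L''$. Thus $\mathcal L(\xi)F=0$ is a generalized eigenvalue problem.

**Theorem.** *Let $T$ be any tree.*

**(a) Biorthogonality.** *$R_n$ is an even elliptic function of each of $z_1,\dots,z_s$ (for $p=0$, a rational function of the $q^{z_k}+q^{-z_k}$). For $n,n'\in\mathcal N$,*
$$\sum_{x\in\mathcal X}W(x)R_n(x;t)R_{n'}(x;-t)=\delta_{nn'}H_n,\tag{5}$$
$$H_n=\frac{[2\lambda_{s+1}-2\lambda_0+2|n|]_{N-|n|}\,[2\lambda_{s+1}]_{N+|n|}}{[1,\ 2\lambda_0+1]_{N-|n|}}\prod_{k=1}^s\Delta_{n_k}(\alpha_k,\beta_k).$$
*The $R_n$ with $n\in\mathcal N$ form a basis of the functions on $\mathcal X$.*

**(b) Positivity.** *Suppose $\log q<0$, $0<\lambda_0<\dots<\lambda_{s+1}$, $0\le p<q^{2\lambda_{s+1}+2N}$, and all $t_k$ are purely imaginary. Then $W>0$ and $R_n(x;-t)=\overline{R_n(x;t)}$, so the basis is orthogonal for a positive measure.*

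**(c) A common weight.** *If $t_k=\tau-\lambda_{k^-}-\lambda_k-\lambda_{k^+}$ for a single parameter $\tau$, then $W$ does not depend on $T$. So all $\frac1{s+1}\binom{2s}s$ trees give biorthogonal systems for one weight.*

**(d) Bispectrality.** *For $1\le k\le s$ there are pencils $\mathcal L_k$ acting on functions of $x\in\mathcal X$, and $\mathcal M_k$ acting on functions of $n\in\mathcal N$, such that*
$$\mathcal L_k(\gamma_k-\tfrac12)\,R_n(\,\cdot\,;t)=0,\qquad\mathcal M_k(z_k)\,R_\bullet(x;t)=0.$$
*Each of these two systems of $s$ equations has a one-dimensional solution space. The pencil $\mathcal L_k$ is given explicitly by (14) and shifts each $x_h$ by at most $1$. The pencil $\mathcal M_k$ shifts each $N_v$ by at most an integer $\nu_v$ that depends only on $T$, $k$ and $v$. For the two combs, $\nu_v\le1$.*

**(e) Duality.** *For the left comb put $\tilde\lambda_0=\lambda_0$ and $\tilde\lambda_k=\lambda_0+\frac12-N-\lambda_{s+2-k}$ for $1\le k\le s+1$. Define $\tilde t,\tilde x,\tilde n$ by*
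$$\tilde t_k=t_{s+1-k},\qquad\tilde x_k=N-N_{s+1-k},\qquad\tilde N_k=N-x_{s+1-k}.$$
*Then, with $\mathbf N=(N,\dots,N)$ and $\tilde R$ formed from $\tilde\lambda$,*
$$\frac{R_n(x;t)}{R_n(\mathbf N;t)}=\frac{\tilde R_{\tilde n}(\tilde x;\tilde t)}{\tilde R_{\tilde n}(\mathbf N;\tilde t)}.$$

**(f) The Gasper–Rahman limit.** *Let $p=0$ and let all $|q^{t_k}|\to\infty$. Then (5) becomes [4, (2.9)] for the left comb and [4, (2.21)] for the right comb.*

## 3. One variable

We quote two facts; see [3, 10, 15] and [11, §2.6]. They are converted to additive notation by $[u]_n=q^{-nu/2-n(n-1)/4}(q^u;q,p)_n$.

**(F1)** *$r_n$ is symmetric in $a,b,c,d$.* This is the elliptic Bailey transformation of Frenkel and Turaev. Hence $r_n$ is even in each of $w,z,y$ and invariant under $(\alpha,w)\leftrightarrow(\beta,y)$.

**(F2)** *If $a+d=-M$ with $M\in\mathbb Z_{\ge0}$, and $0\le n,n'\le M$, then*
$$\sum_{h=0}^M\pi_h\,r_n(t)\,r_{n'}(-t)\Big|_{z=a+h}=\delta_{nn'}Z\,\frac{[1,n-e-f,a+b,a+c,a+d,b+c,b+d,c+d]_n}{[1-e-f]_{2n}},$$
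*where*
$$\pi_h=\frac{[2a+2h]}{[2a]}\prod_{u\in\{a,b,c,d,e,f\}}\frac{[a+u]_h}{[a+1-u]_h},\qquad Z=\frac{[2a+1,1-e-f,1-b-e,1-b-f]_M}{[a+1-b,a+1-e,a+1-f,c+d]_M}.$$

### Forms

By (1), the functions $z\mapsto[z\pm\xi]$ span a two-dimensional space. A *form of degree $n$ in $z$* is a homogeneous polynomial of degree $n$ in a basis of this space. Forms in several variables are defined by tensor products, so they are the multihomogeneous elements of a polynomial ring.

A form of given multidegree is determined by the function it defines. The linear forms $[z\pm\xi]$ and $[z\pm\xi']$ are proportional only if $[\xi\pm\xi']=0$. A form vanishing at $z=\xi$ is divisible by $[z\pm\xi]$. The product $[\gamma\pm w\pm y]$ is a form of bidegree $(2,2)$.

**Lemma 1.** *$P_n:=U_n(\alpha+\beta-t;z)\,r_n$ is a form of degree $(n,n,n)$ in $(w,z,y)$. At the zero $z=n-e$ of the last linear factor of $U_n(\alpha+\beta-t;z)$,*
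$$P_n=(-1)^n[2\alpha+2\beta+n-1]_n\,U_n(\beta-t;w)\,U_n(\alpha-t;y).\tag{6}$$

*Proof.* We have $U_n(\alpha+\beta-t;z)=[1-e\pm z]_n$. As a function of $(z,y)$, the $h$-th term of $P_n$ is a multiple of
$$[a\pm z]_h\,[1-e+h\pm z]_{n-h}\,[1-e-\beta\pm y]_h\,[a+\beta+h\pm y]_{n-h}.$$
So $P_n$ is a form of degree $n$ in $z$ and in $y$, and by (F1) also in $w$. At $z=n-e$ only the term $h=n$ survives. It equals $(-1)^n[n-e-f,1-a-e,1-b-e,1-c-e,1-d-e]_n$, which is (6). ∎

### A form of (F2) that can be iterated

The following rewriting is modelled on the star–triangle form of the elliptic beta integral; see [13]. On each coset of $\mathbb Z$ that misses $\Lambda$, choose a nowhere vanishing solution of $G(u+1)=[u]G(u)$. On $\mathbb Z$ put $G(m+1)=[1]_m$ and $1/G(-m)=0$ for $m\ge0$. Define
$$K(\gamma;w,y)=\frac{G(\gamma+y+w)\,G(\gamma+y-w)}{G(2\gamma)\,G(1-\gamma+y+w)\,G(1-\gamma+y-w)},\qquad V(c;z)=\frac{G(z+\frac12+c)}{G(z+\frac12-c)},$$
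$$\omega(\alpha,\beta,t)=[2z]\prod_{\epsilon=\pm1}\frac{V(\beta+\epsilon t;w)\,V(\alpha+\epsilon t;y)}{V(\alpha+\beta+\epsilon t;z)}.$$
We use $K$ only when $y-w-\gamma\in\mathbb Z$. It vanishes when this integer is negative. For $n\ge0$ and $m\in\mathbb Z$ the definitions give
$$[\gamma\pm w\pm y]_nK(\gamma;w,y)=[2\gamma]_{2n}K(\gamma+n;w,y),\qquad V(c+m;z)=(-1)^mU_m(c;z)V(c;z).\tag{7}$$

**Lemma 2.** *Let $w,\alpha,\beta,t$ be generic and $M=y-w-\alpha-\beta\in\mathbb Z$. For all $n,n'\ge0$,*
$$\sum_{z\in w+\alpha+\mathbb Z}K(\alpha;w,z)K(\beta;z,y)\,\omega(\alpha,\beta,t)\,r_n(t)\,r_{n'}(-t)=\delta_{nn'}\Delta_n(\alpha,\beta)K(\alpha+\beta+n;w,y).$$

*Proof.* If $M<0$, both sides vanish. Otherwise only $z=a+h$ with $0\le h\le M$ contributes, and $KK\omega$ equals $\pi_h$ times its value at $z=a$. At $z=a$,
$$\frac{[2a]K(\alpha;w,a)K(\beta;a,y)}{K(\alpha+\beta;w,y)}=\frac{[c+d,a+1-b]_M}{[1-e-f,2a+1]_M},\qquad\frac{\omega}{[2a]}=\frac{[a+1-e,a+1-f]_M}{[1-b-e,1-b-f]_M}.\tag{8}$$
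Thus $KK\omega=K(\alpha+\beta;w,y)\,\pi_h/Z$.

For $n,n'\le M$, apply (F2). Its right side is $\delta_{nn'}Z\,\Delta_n(\alpha,\beta)[\alpha+\beta\pm w\pm y]_n/[2\alpha+2\beta]_{2n}$, and (7) gives the claim.

If $n>M$, then $r_n$ vanishes on the support. Indeed, the terms of (2) with index above $M$ are killed by the factor containing $a-z$, and the others by the prefactor $[-M]_n$. The right side vanishes too. The case $n'>M$ is the same. ∎

Fix $\alpha^\circ,\beta^\circ$ and put $\gamma^\circ=\alpha^\circ+\beta^\circ$. For $l,m,n\ge0$ and $\nu\in\mathbb Z$ write $\alpha=\alpha^\circ+l$, $\beta=\beta^\circ+m$ and
$$\psi_{l,m,n}(t,\nu)=P_n(\alpha,\beta,t-\nu)\,\frac{U_{m+\nu}(\beta^\circ-t;w)\,U_{l+\nu}(\alpha^\circ-t;y)}{U_{l+m+n+\nu}(\gamma^\circ-t;z)}.$$
Since $U_{m+m'}(c;z)=U_m(c;z)U_{m'}(c+m;z)$, the $k$-th factor of (3) is $\psi_{l_k,m_k,n_k}(t_k,0)$. For the same reason,
$$\psi_{l,m,n}(t,\nu)=\psi_{l,m,n}(t-\nu,0)\,\frac{U_\nu(\beta^\circ-t;w)\,U_\nu(\alpha^\circ-t;y)}{U_\nu(\gamma^\circ-t;z)}.\tag{9}$$
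Apply Lemma 2 with parameters $(\alpha,\beta,t-\nu)$, and rewrite $\omega$ by the second formula in (7). The signs cancel in pairs, and we get
$$\begin{aligned}\sum_zK(\alpha;w,z)K(\beta;z,y)\,\omega(\alpha^\circ,\beta^\circ,t)\,&\psi_{l,m,n}(t,\nu)\,\psi_{l,m,n'}(-t,-\nu)\\&=\delta_{nn'}\Delta_n(\alpha,\beta)K(\alpha+\beta+n;w,y).\end{aligned}\tag{10}$$

## 4. Proof of (a), (b) and (c)

For an interval $(i,j)$ of $T$, let $R_n^{ij}$ be the product of the factors of (3) over the nodes inside $(i,j)$. Put
$$W^{ij}=\prod_{h=i}^{j-1}K(\lambda_{h+1}-\lambda_h;z_h,z_{h+1})\prod_{i<v<j}\omega(\alpha_v^\circ,\beta_v^\circ,t_v),$$
where the $v$-th $\omega$ is evaluated at $(z_{v^-},z_v,z_{v^+})$.

**(a)** By Lemma 1, the $k$-th factor of (3) is a ratio of forms of degree $(n_k+m_k,\,-l_k-m_k,\,n_k+l_k)$ in $(z_i,z_k,z_j)$. By induction, $R_n^{ij}$ has degree $N_k$ in $z_i$ and in $z_j$, and degree $0$ in the interior variables. This proves ellipticity.

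We claim that for $z_i\in\lambda_i+\mathbb Z$, $z_j\in\lambda_j+\mathbb Z$ and all $n,n'\in\mathbb Z_{\ge0}^s$,
$$\sum_{x_{i+1},\dots,x_{j-1}\in\mathbb Z}W^{ij}R_n^{ij}(t)R_{n'}^{ij}(-t)=K\Big(\lambda_j-\lambda_i+\sum_{i<v<j}n_v;\,z_i,z_j\Big)\prod_{i<v<j}\delta_{n_vn'_v}\Delta_{n_v}(\alpha_v,\beta_v).\tag{11}$$
The sum is finite, since $W^{ij}=0$ unless $x_i\le\dots\le x_j$.

For $j=i+1$ the claim is trivial. Otherwise let $k$ split $(i,j)$, and sum first over the variables inside $(i,k)$ and $(k,j)$. By induction this forces $n_v=n'_v$ there, so $l_k=l'_k$ and $m_k=m'_k$. It also produces the factor $K(\alpha_k;z_i,z_k)K(\beta_k;z_k,z_j)$. The remaining sum over $x_k$ is (10) with $\nu=0$. This proves (11).

We have $V(c;z_h)=V(c;\lambda_h)V_h(c)$. The constants $V(c;\lambda_h)$ cancel within each $\omega$, by (8) with $M=0$. Expanding the factors $K$ therefore gives
$$W^{0,s+1}=W\cdot G(2\lambda_{s+1})/G(2\lambda_0+1).$$
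So (11) for the interval $(0,s+1)$ is (5).

By genericity, $W\ne0$ on $\mathcal X$ and $H_n\ne0$ on $\mathcal N$. Since $|\mathcal X|=|\mathcal N|$, both families in (5) are bases. Applying (11) with $|n|>N$ and all $n'\in\mathcal N$ also shows that
$$R_n=0\ \text{ on }\mathcal X\qquad\text{if }|n|>N.\tag{12}$$

**(b)** Here $[\bar u]=\overline{[u]}$, and $[u]>0$ for real $u$ with $p<q^u<1$. So the brackets in (4) that do not involve $t$ are positive, and the factors with $\epsilon=\pm1$ are complex conjugates. Conjugating (3) replaces $t$ by $-t$.

**(c)** Put $Q_{ij}=V_i(\tau-\lambda_i-2\lambda_j)/V_j(\tau-2\lambda_i-\lambda_j)$. Since $V_h(-c)=1/V_h(c)$, the product over $\epsilon$ in (4) equals $Q_{ik}Q_{kj}/Q_{ij}$. The product over $k$ telescopes to $Q_{0,s+1}^{-1}\prod_{h=0}^sQ_{h,h+1}$, which does not involve $T$. ∎

## 5. Proof of (d): difference equations

In this section the $z_h$ are at first free complex variables. Put
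$$\kappa(\alpha,\beta,t;w,z,y)=\frac{[t+\frac12+w+y-z]\,[t+\frac12-\alpha-\beta+z]}{[2z]\,[t+\frac12-\beta+w]\,[t+\frac12-\alpha+y]}.$$

**Lemma 3.** *For signs $\rho,\rho'$,*
$$\begin{aligned}\sum_{\sigma=\pm1}&[\alpha+\rho w+\sigma z][\beta+\sigma z+\rho'y]\,\kappa(\alpha,\beta,t;\rho w,\sigma z,\rho'y)\\&\times r_n\big(\alpha,\beta,t+\tfrac12;w+\tfrac\rho2,z+\tfrac\sigma2,y+\tfrac{\rho'}2\big)=[\alpha+\beta+n+\rho w+\rho'y]\,r_n(\alpha,\beta,t;w,z,y).\end{aligned}$$

*Proof.* By evenness we may take $\rho=\rho'=1$. The shift raises $a,c,e$ by $\frac12$ and lowers $b,d,f$ by $\frac12$. Mark shifted quantities with a prime. We must show that
$$\sum_\sigma\frac{[a+\sigma z,\ c+\sigma z,\ e+\sigma z,\ a+c+e-\sigma z]}{[2\sigma z]}\,r_n'(z+\tfrac\sigma2)=[a+c+n,\ a+e,\ c+e]\,r_n(z).$$
For $n=0$ this is (1) with $\mu=\frac{a-c}2$, $\xi=e+\frac{a+c}2$, $u=\frac{a+c}2+z$ and $v=\frac{a+c}2-z$.

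In general write $r_n=\sum_hC_h\chi_h$ with $\chi_h=[a\pm z]_h/[1-e\pm z]_h$. We have
$$[a+\sigma z,\ e+\sigma z]\,\chi'_h(z+\tfrac\sigma2)=[a+h+\sigma z,\ e-h+\sigma z]\,\chi_h(z).$$
Apply the case $n=0$ with $(a,e)$ replaced by $(a+h,e-h)$. It shows that the operator on the left sends $\chi'_h$ to $[a+c+h,\,a+e,\,c+e-h]\,\chi_h$. Finally, (2) gives
$$\frac{C'_h}{C_h}=\frac{[a+c+n,\ c+e]}{[a+c+h,\ c+e-h]}.$$
Summing over $h$ proves the lemma. ∎

Let $k$ split $(i,j)$. Define
$$D^{\rho\rho'}(t)=\sum_\sigma\ \prod_{h=i}^{j-1}[\lambda_{h+1}-\lambda_h+\sigma_hz_h+\sigma_{h+1}z_{h+1}]\prod_{i<v<j}\kappa(\alpha_v^\circ,\beta_v^\circ,t_v;\sigma_{v^-}z_{v^-},\sigma_vz_v,\sigma_{v^+}z_{v^+})\ E^\sigma.$$
The sum runs over signs $\sigma_i,\dots,\sigma_j$ with $\sigma_i=\rho$ and $\sigma_j=\rho'$. The operator $E^\sigma$ shifts $z_h$ by $\sigma_h/2$ for $i\le h\le j$. Adding a scalar to $t$ means adding it to every component. We claim that
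$$D^{\rho\rho'}(t)\,R_n^{ij}(t+\tfrac12)=[\gamma_k+\rho z_i+\rho'z_j]\,R_n^{ij}(t).\tag{13}$$

Fix $\sigma_k$ and sum over the signs inside $(i,k)$ and $(k,j)$. By induction this gives
$$[\alpha_k+\rho z_i+\sigma_kz_k]\,[\beta_k+\sigma_kz_k+\rho'z_j]\,R_n^{ik}(t)\,R_n^{kj}(t).$$
For an interval of length one, the required bracket is already a factor of $D$. Next,
$$U_m(c-\tfrac12;z+\tfrac\sigma2)=U_m(c;z)\,\frac{[\frac12-c+\sigma z]}{[\frac12-c-m+\sigma z]}.$$
Hence $\kappa(\alpha_k^\circ,\beta_k^\circ,\dots)$ times the shifted $J_k$ equals $\kappa(\alpha_k,\beta_k,\dots)$ times the unshifted $J_k$. The sum over $\sigma_k$ is now Lemma 3, and (13) follows.

For $\epsilon=\pm1$ put
$$\mathcal A_\epsilon=D^{1,\epsilon}(t-1)\,D^{-1,-\epsilon}(t-\tfrac12),\qquad u_\epsilon=z_i+\epsilon z_j+\tfrac12,\qquad\mu=\gamma_k-\tfrac12.$$
The operator $\mathcal A_\epsilon$ shifts only $z_{i+1},\dots,z_{j-1}$, each by $0$ or $\pm1$. The factors of (3) at nodes outside $(i,j)$ do not involve these variables. Applying (13) twice therefore gives $\mathcal A_\epsilon R_n(t)=[\mu\pm u_\epsilon]R_n(t-\mathbf 1_k)$, where $\mathbf 1_k$ is the indicator vector of $(i,j)$. Define
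$$\mathcal L_k(\xi)=\frac{[\xi\pm u_{-1}]\,\mathcal A_1-[\xi\pm u_1]\,\mathcal A_{-1}}{[u_1\pm u_{-1}]}.\tag{14}$$
This operator does not depend on $n$. By (1) it is a pencil, and
$$\mathcal L_k(\xi)R_n(t)=[\gamma_k-\tfrac12\pm\xi]\,R_n(t-\mathbf 1_k).\tag{15}$$
Taking $\xi=\gamma_k-\frac12$ gives the stated equation.

We check that $\mathcal L_k$ acts on functions on $\mathcal X$. Its denominators do not vanish there, by genericity. For $i\le h<j$ consider the gap $g_h=z_{h+1}-z_h-\lambda_{h+1}+\lambda_h\in\mathbb Z_{\ge0}$. The shift $E^\sigma$ makes it negative only if $g_h=0$, $\sigma_h=1$ and $\sigma_{h+1}=-1$. In that case the coefficient contains $[-g_h]=0$.

For uniqueness, suppose $F=\sum_{n'\in\mathcal N}c_{n'}R_{n'}(t)$ solves the $s$ equations belonging to $n$. The $R_{n'}(t-\mathbf 1_k)$ form a basis by (a). So (15) gives
$$c_{n'}\,[N'_k-N_k]\,[2\gamma_k^\circ-1+N_k+N'_k]=0\qquad\text{for all }k.$$
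The numbers $N_k$ determine $n$, so $c_{n'}=0$ for $n'\ne n$. ∎

## 6. Proof of (d): recurrence relations

The duality (e) concerns only the comb, so general trees need a different argument. We move a multiplier from node $k$ up to the root, where it no longer depends on $x$.

For integers $A,B\ge0$ and $\delta\in\mathbb Z$, let $\mathcal F_{A,B}(\gamma,\delta)$ be the space of forms $F(w,y)$ of bidegree $(A-\delta,B-\delta)$ such that $[\gamma\pm w\pm y]_\delta F$ is also a form. The latter has bidegree $(A+\delta,B+\delta)$. Hence
$$\mathcal F_{A,B}(\gamma,\delta)=0\quad\text{unless }|\delta|\le\min(A,B).\tag{16}$$

**Lemma 4.** *Let $\alpha^\circ,\beta^\circ,t$ be generic and let $l,\,l+\delta,\,m,\,n\ge0$. Put $\alpha=\alpha^\circ+l$, $\beta=\beta^\circ+m$ and $\gamma=\alpha+\beta+n$. For $F\in\mathcal F_{A,B}(\alpha,\delta)$ there is a finite expansion*
$$F(w,z)\,\psi_{l,m,n}(t,B)=\sum_{n'\ge0}Y_{n'}(w,y)\,\psi_{l+\delta,m,n'}(t,0).\tag{17}$$
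*The coefficients are linear in $F$, and $Y_{n'}\in\mathcal F_{A+B,B}(\gamma,\delta')$ with $\delta'=\delta+n'-n$.*

*Proof.* We may assume $F\neq0$, so $|\delta|\le B$. Call the linear forms $U_1(\beta^\circ-t+h;w)$ and $U_1(\alpha^\circ-t+h;y)$, for $h\in\mathbb Z$, the *$t$-forms*.

*Step 1: triangular expansion.* Consider a function $\Phi/U_{l+m+r+\nu}(\gamma^\circ-t;z)$. Here $\Phi$ is a form in $(w,z,y)$ of degree $r$ in $z$, possibly divided by $t$-forms. We claim that this function is uniquely a combination of the $\psi_{l,m,n}(t,\nu)$ with $0\le n\le r$. The coefficients are ratios of forms in $(w,y)$ whose denominators are products of $t$-forms.

To see this, evaluate $\Phi$ at the zero of $U_1(\gamma^\circ-t+l+m+r+\nu-1;z)$. By (6), the numerator of $\psi_{l,m,r}(t,\nu)$ at this point is a nonzero constant times a product of integer powers of $t$-forms. So a unique multiple of $\psi_{l,m,r}(t,\nu)$ can be subtracted to make $\Phi$ vanish there. Cancel the resulting linear factor and use induction on $r$.

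Apply the claim with $(l,r,\nu)$ replaced by $(l+\delta,\,n+B-\delta,\,0)$. This gives (17), with coefficients linear in $F$. The function $\psi_{l,m,n}(t,\nu)$ has bidegree $(n+m+\nu,\,n+l+\nu)$ in $(w,y)$. Hence $Y_{n'}$ has bidegree $(A+B-\delta',\,B-\delta')$. It remains to control its denominators.

*Step 2: the adjoint expansion.* Put $F^*=F\,[\alpha\pm w\pm z]_\delta/[2\alpha]_{2\delta}$, which is a form by hypothesis. By (7), for either sign of $\delta$,
$$K(\alpha+\delta;w,z)\,F=K(\alpha;w,z)\,F^*\qquad(z\in w+\alpha+\mathbb Z).\tag{18}$$
Fix $n'$. Step 1, with $(t,r,\nu)$ replaced by $(-t,\,n'+B+\delta,\,-B)$, gives
$$F^*\,\psi_{l+\delta,m,n'}(-t,0)=\sum_{h\ge0}Y^*_h\,\psi_{l,m,h}(-t,-B).\tag{19}$$
The coefficient $Y_n^*$ has bidegree $(A+B+\delta',\,B+\delta')$, and its denominator is a product of $(-t)$-forms.

*Step 3: comparison.* Take $w$ generic and $y=w+\gamma^\circ+M$ with $M$ a large integer. Consider
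$$\sum_zK(\alpha+\delta;w,z)K(\beta;z,y)\,\omega(\alpha^\circ,\beta^\circ,t)\,F\,\psi_{l,m,n}(t,B)\,\psi_{l+\delta,m,n'}(-t,0).$$
Evaluate it first by (17) and (10), and then by (18), (19) and (10). This gives
$$Y_{n'}\,\Delta_{n'}(\alpha+\delta,\beta)\,K(\gamma+\delta';w,y)=Y_n^*\,\Delta_n(\alpha,\beta)\,K(\gamma;w,y).$$
By (7), there is a constant $C\ne0$, independent of $w$ and $M$, with
$$[\gamma\pm w\pm y]_{\delta'}\,Y_{n'}=C\,Y_n^*.\tag{20}$$
Both sides have the same bidegree. For each generic $w$, the values of $y$ used give infinitely many points of the projective line. So (20) holds identically.

No $t$-form is proportional to a $(-t)$-form, because $2t,2\alpha^\circ,2\beta^\circ\notin\Lambda+\mathbb Z$. Neither kind divides $[\gamma+h\pm w\pm y]$, since this function does not vanish identically when one variable is fixed. By unique factorization, (20) forces both $Y_{n'}$ and $Y_n^*$ to be forms. Together with (20), this says that $Y_{n'}\in\mathcal F_{A+B,B}(\gamma,\delta')$. ∎

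By (F1) the lemma has a mirror image. If $F\in\mathcal F_{A,B}(\beta,\delta)$, then $F(z,y)\,\psi_{l,m,n}(t,A)$ expands in the $\psi_{l,m+\delta,n'}(t,0)$, with coefficients in $\mathcal F_{A,A+B}(\gamma,\delta')$.

Now fix $k$. Put $\nu_k=1$ and attach the pair $(1,1)$ to $k$. Move up to the root by the following rule. Suppose a child of $v$ carries the pair $(A,B)$.

* If it is the left child, put $\nu_v=B$ and attach $(A+B,B)$ to $v$.
* If it is the right child, put $\nu_v=A$ and attach $(A,A+B)$ to $v$.

Put $\nu_v=0$ off this path. On the path, $\nu_v$ is the smaller entry of the pair at $v$. For a comb it is always $1$.

Consider $[z_k\pm\xi]\prod_v\psi_{l_v,m_v,n_v}(t_v,\nu_v)$. Apply Lemma 4 at node $k$ with $F=[z_k\pm\xi]\in\mathcal F_{0,1}(\alpha_k,0)$. A resulting term in which $N_k$ has changed by $\delta$ has a coefficient in $\mathcal F_{1,1}(\gamma_k,\delta)$, in the variables $(z_{k^-},z_{k^+})$.

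If $k$ is the left child of $v$, then $l_v=N_k$, $\alpha_v=\gamma_k$ and $(k^-,k^+)=(v^-,v)$. So this coefficient is an admissible $F$ for Lemma 4 at $v$. For a right child use the mirror image. Continue in this way to the root. There the coefficients depend only on $z_0$ and $z_{s+1}$, and hence not on $x$.

By (9) and (12) we obtain, for $x\in\mathcal X$ and $n\in\mathcal N$,
$$[z_k\pm\xi]\,\Gamma_k(x)\,R_n(x;t-\nu)=\sum_{n'\in\mathcal N}\mathcal M_k(\xi)_{nn'}\,R_{n'}(x;t).\tag{21}$$
Here $\Gamma_k(x)\ne0$ is the product of the quotients in (9), and it does not depend on $n$. By (16), only terms with $|N'_v-N_v|\le\nu_v$ for all $v$ occur. The coefficients are linear in the initial form $[z_k\pm\xi]$, so $\mathcal M_k$ is a pencil by (1). Taking $\xi=z_k$ gives the stated recurrence.

For uniqueness, expand a solution as $\sum_{x'}c_{x'}R_\bullet(x';t)$. The matrix $(R_n(x';t-\nu))$ is invertible by (a). So (21) gives $c_{x'}[x'_k-x_k][2\lambda_k+x_k+x'_k]=0$ for all $k$, and $c_{x'}=0$ unless $x'=x$. ∎

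## 7. Proof of (e)

Treat $z_0$ as a free variable, the same on both sides. By Lemma 1, $R_n$ is entire in $z_0$, so we may put $z_0=\lambda_0$ at the end.

For the left comb all $m_k$ vanish, so the letter $m$ is free. At node $k$ write $\beta=\beta_k$, $t=t_k$ and
$$l=N_{k-1},\quad l'=N_k,\quad m=N-x_{k+1},\quad m'=N-x_k\qquad(N_0=0),$$
$$S=\lambda_k+\lambda_{k+1}-\lambda_0+N-\tfrac12,\quad\eta=\tfrac12-\lambda_0-N,\quad u=\eta+\beta-t,\quad v=\eta-\beta-t.$$
Passing to node $s+1-k$ of the dual system fixes $\beta,t,\eta,u,v$ and acts by
$$(l,l',S)\longleftrightarrow(m,m',-S).\tag{22}$$

By (F1) we may interchange $a$ and $d$ in (2). The resulting very-well-poised sum is determined by $d-e=u-1+l+m$ and by its other seven numerator parameters,
$$l-l',\quad m-m',\quad\eta-1+\beta+S+l+l',\quad\eta-1+\beta-S+m+m',\quad\tfrac12+\beta-t\pm z_0,\quad v+l+m.$$
So the sum is invariant under (22). It equals $1$ at $x=\mathbf N$, where $m=m'=0$.

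Put $c_\pm=-\lambda_0-N\pm z_0$. The prefactor times $J_k$ is $[2\beta,\ c_++l+m,\ c_-+l+m]_{l'-l}\;Q$, where
$$Q=\frac{[S+t+l-m]_{l'-l}\,[1+S-t-m,\ v+m]_l}{[u+l+m]_{l'-l}\,[1+S-t-m',\ u+m']_l}.$$
Using $[1+S-t-m]_l=(-1)^l[t-S]_m/[t-S]_{m-l}$, we find
$$\frac Q{Q|_{m=m'=0}}=I(S;l,l',m)\,I(-S;m,m',l)\,\frac{[u,v]_{l+m}}{[v]_l[v]_m},\qquad I(S;l,l',m)=\frac{[t+S]_{l'-m}\,[t+S]_l\,[u]_{l'}}{[t+S]_{l-m}\,[t+S]_{l'}\,[u]_{l'+m}}.$$
This is invariant under (22). The factor $[2\beta]_{l'-l}$ cancels in $R_n(x)/R_n(\mathbf N)$. Each $c=c_\pm$ contributes to this ratio the total factor
$$\prod_{k=1}^{s-1}[c]_{N_k+N-x_{k+1}}\Big/\prod_{k=1}^s[c]_{N_{k-1}+N-x_{k+1}},$$
and duality only reverses the order of the factors in each product.

Finally, at $z_0=\lambda_0$ we have $c_+=-N$ and $[c_+]_{|n|}\ne0$. The other factors of $R_n(\mathbf N;t)$ are nonzero by genericity, so the specialization is legitimate. ∎

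For the left comb, (e) turns the operators (14) into recurrences in $n$ with explicit coefficients.

## 8. Proof of (f)

Let $p=0$, so that $[u]=q^{-u/2}-q^{u/2}$. As $|q^t|\to\infty$,
$$[u+t]\sim-q^{(t+u)/2},\qquad[u-t]\sim q^{(t-u)/2}.$$
It follows that the product over $\epsilon$ in (4) tends to $1$. Also $J_k(t)$ and $J_k(-t)$ tend to reciprocal powers of $q$ that do not depend on $x$.

In each term of the sum in (2), every bracket involving $t$ has the form $[u-t]$. The numerator and denominator contain equally many of them, with equal sums of arguments, so their ratio tends to $1$. The same holds with $t$ replaced by $-t$. Including the prefactor, we get
$$r_n(\pm t)\to(-1)^nq^{\pm\left(n(\alpha+\beta)+\binom n2\right)}\,q^{-n(\alpha+\beta)-3n(n-1)/4}\,p_n,$$
where
$$p_n=q^{-na}(q^{a+b},q^{a+c},q^{a+d};q)_n\;{}_4\phi_3\!\left[\begin{matrix}q^{-n},\,q^{n+2\alpha+2\beta-1},\,q^{a+z},\,q^{a-z}\\q^{a+b},\,q^{a+c},\,q^{a+d}\end{matrix};q,q\right].$$

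Choose the parameters of [4] as $A_k=a_1\cdots a_k=q^{2\lambda_k}$ for $k\ge1$, and take their $b$ to be $q^{2\lambda_1-2\lambda_0-1}$. For the left comb, at node $k$,
$$a=\lambda_k+N_{k-1},\qquad a-z=N_{k-1}-x_k,\qquad a+d=N_{k-1}-x_{k+1}.$$
So $p_{n_k}$ is exactly the $k$-th factor of [4, (2.6)]. Converting the remaining brackets in (4) gives
$$W(x)\to\Big(\frac q{a_{s+1}}\Big)^N\frac{(a_{s+1},A_{s+1};q)_N}{(q,qA_s;q)_N}\,\rho(x;q),$$
where $\rho$ is the weight [4, (2.16)]. Since $H_n$ does not depend on $t$, relation (5) becomes [4, (2.9)], including the evaluation of the norms.

The substitution [4, (2.17)] that produces the second system is $\lambda_k\mapsto-N-\lambda_{s+1-k}$, $z_k\mapsto-z_{s+1-k}$. By (F1) it exchanges the two combs. Hence the right comb gives [4, (2.21)], up to normalizing factors independent of $x$. ∎
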